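\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title{Strong approximation in polynomial time}
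\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H\leq \GL(n,\Q)$ be finitely generated, with connected, perfect, simply connected Zariski closure. We give a deterministic algorithm that finds a modulus determining all congruence quotients of $H$. It runs in polynomial time, with $n$ as part of the input. For dense subgroups of $\SL(n,\Q)$ and $\Sp(n,\Q)$, listing the exceptional primes is shown to be polynomial-time equivalent to factoring integers. Under standard hardness assumptions, perfectness cannot be omitted, and the least modulus cannot be found in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

According to the strong approximation theorem, a finitely generated group of rational matrices whose Zariski closure is connected and simply connected has the same congruence quotients as that closure, away from finitely many primes \cite{MVW,Nori,Weis}. To compute with such a group, one must locate these primes and control what happens modulo their powers.

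Let $S\subseteq \GL(n,\Q)$ be finite, let $\bG$ be the Zariski closure of $H=\langle S\rangle$, and let $\mu$ be the least common denominator of the entries of $S\cup S^{-1}$. Put
\[
G_p=\bG(\Q_p)\cap \GL(n,\Z_p),\qquad \hat G=\prod_{p\nmid\mu}G_p,
\]
where $\Z_p$ is the ring of $p$-adic integers. Write $\hat H$ for the closure of $H$ in $\hat G$, and $\hat G(m)$ for the kernel of reduction $\varphi_m$ modulo an integer $m$ coprime to $\mu$. Strong approximation \cite[Theorem~5.4]{Nori} provides $N$ such that $\hat G(N)\leq \hat H$. The least such $N$ is the \emph{level} of $H$. Any such $N$ determines all congruence quotients, since $\varphi_m(H)$ is the full preimage of $\varphi_{\gcd(m,N)}(H)$ in $\varphi_m(\hat G)$.

Detinko, Flannery, and Hulpke \cite{SAT} compute the set $\Pi(H)$ of primes $p\nmid \mu$ with $\varphi_p(H)\neq\varphi_p(G_p)$ when $\bG=\SL_n$. Their algorithm factors integers, calls recognition routines over finite fields, and needs an order bound $f(n)$ that they tabulate for $n\leq 12$. They go on to compute levels in $\SL(n,\Q)$ and $\Sp(n,\Q)$ \cite{SInt}, and exceptional primes over number fields in prime degree \cite{NF}, where a treatment of other degrees is announced. These methods are practical, but we know of no complexity bounds for them. For general $\bG$, Nori's theorems were made effective by Salehi Golsefidy and Varj\'u \cite[Appendix~A]{SGV} and by Salehi Golsefidy and Sarnak \cite{SGS}. For semisimple $\bG$, Breuillard \cite[Theorem~2.3]{Br} bounds the primes in $\Pi(H)$ by $\max\{p_0,B^{C_0}\}$. Here $B$ is the largest absolute value of a numerator or denominator of an entry of $S$, and $p_0$, $C_0$ are unspecified constants depending on $\bG$.

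Our results are uniform in $\bG$ and $n$. Throughout, \emph{polynomial time} means deterministic time polynomial in the bit length of the input, with $n$ allowed to vary.

\begin{theorem}\label{main}
There is a polynomial-time algorithm that, given $S$ for which $\bG$ is connected, perfect, and simply connected, returns an integer $N$ coprime to $\mu$ such that $\hat G(N)\leq\hat H$. Moreover $N\leq (2B)^{n^c}$ for an absolute constant $c$.
\end{theorem}

The algorithm is not told $\bG$, and it factors no integers. For the groups treated in \cite{SAT,SInt} we also get $\Pi(H)$ exactly.

\begin{theorem}\label{exact}
There is a polynomial-time algorithm that, given a finite subset $S$ of $\SL(n,\Q)$ or $\Sp(n,\Q)$, decides whether $H$ is dense and, if so, returns an integer whose set of prime divisors is $\Pi(H)$. Listing $\Pi(H)$ is polynomial-time equivalent to factoring integers.
\end{theorem}

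Small primes are handled by a deterministic counterpart of the randomized recognition algorithm of Neumann and Praeger \cite{NP}.

\begin{theorem}\label{recog}
Whether a given subset of $\SL(n,q)$ or $\Sp(n,q)$ generates the whole group can be decided in polynomial time.
\end{theorem}

The scope of Theorem~\ref{main} is essentially as wide as possible. For connected $\bG$, simple connectivity is needed for $N$ to exist (see \cite{Rap}). Without perfectness, finding $N$ is as hard as factoring, and finding the least $N$ is as hard as the decision Diffie--Hellman problem (Section~\ref{5}). On the other hand, our algorithms are not practical. They involve two absolute constants $k$, $c_0$ that we do not evaluate, and the exponent of the running time is large. The proofs depend on the classification of finite simple groups.

As in \cite{SAT}, we read off exceptional primes from enveloping algebras. Tensor powers as a test for generation appear in \cite{GT} and \cite[Section~2]{Br}, and spanning a Lie algebra by logarithms goes back to \cite{Nori}. In Section~\ref{2} we deduce from work of Guralnick--Tiep and Larsen--Pink that a single tensor power works in all ranks. Section~\ref{3} bounds the level by the resulting invariants, and Section~\ref{4} gives the algorithms. Section~\ref{5} contains the hardness results.

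We set $R=\Z[1/\mu]$ and assume that $S=S^{-1}$. For a module under discussion, $\langle H\rangle_D$ is the enveloping algebra of $H$ over a ring $D$. A ring as a subscript on a lattice denotes extension of scalars, and a subscript $p$ denotes extension to $\Z_p$. A bar denotes reduction modulo $p$.

\section{Generation of finite groups of Lie type}\label{2}

Let $\Gamma\leq X$ be groups and let $W$ be a finite-dimensional $X$-module over a field $\F$. A function on $X$ has \emph{degree at most $j$} (relative to $W$) if it is a polynomial of degree at most $j$ in the matrix entries of the action on $W$. Call $\Gamma$ \emph{$j$-dense} in $X$ if each such function that vanishes on $\Gamma$ vanishes on $X$. Equivalently, $\Gamma$ and $X$ have the same enveloping algebra on $(\F\oplus W)^{\otimes j}$. So $j$-density is unaffected by extending $\F$. It implies that $\Gamma$ and $X$ have the same invariant subspaces in every subquotient of this module.

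Let $\bA$ be an adjoint simple group over an algebraically closed field $\F$. We consider the following property of a finite subgroup $\Gamma\leq \bA$:
\begin{equation}\label{star}
\operatorname{char}\F>0,\ \text{ and }\ (\bA^F)'\leq\Gamma\leq\bA^F \text{ for some Steinberg endomorphism } F.
\end{equation}

\begin{theorem}[{\cite[Theorem~0.5]{LP}}]\label{LP}
For each irreducible root system, the split adjoint group over $\Z$ has a representation $\rho$ such that, over any algebraically closed field, \eqref{star} holds whenever every $\Gamma$-invariant subspace of $\rho$ is $\bA$-invariant.
\end{theorem}

The next statement is the part of \cite[Theorem~2.11]{GT} that concerns finite groups in large dimension.

\begin{theorem}\label{GT}
Let $V=\F^m$ with $m$ larger than an absolute constant. Let $\bC$ be $\SL(V)$, $\Sp(V)$, or (if $\operatorname{char}\F\neq2$) $\mathrm{SO}(V)$. Suppose that the finite group $\Gamma\leq\bC$ is irreducible on each $\bC$-composition factor of $V\otimes V^*$. Then one of the following holds.
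\begin{itemize}
\item[(i)] $\Gamma$ has a normal subgroup $\SL(m,q)$, $\mathrm{SU}(m,q)$, $\Sp(m,q)$, or $\Omega^\varepsilon(m,q)$ of the same type as $\bC$, in defining characteristic and acting naturally.
\item[(ii)] $\operatorname{char}\F=2$, $\bC=\Sp(V)$, and $\Gamma$ has such a normal subgroup $\Omega^\pm(m,q)$.
\item[(iii)] $\Gamma/Z(\Gamma)$ is almost simple. Its socle is $\mathrm{Alt}(a)$ with $a\leq m+2$, or $\mathrm{PSp}(2a,r)$ with $r\in\{3,5\}$ and $2m=r^a\pm1$, or $\mathrm{PSU}(a,2)$ with $|3m-2^a|\leq2$.
\item[(iv)] $F^*(\Gamma)=Z(\Gamma)E$, where $E$ is extraspecial and $|E/Z(E)|=m^2$.
\end{itemize}
\end{theorem}

\begin{proposition}\label{core}
There are absolute constants $k$ and $c_0$ such that every finite $k$-dense subgroup $\Gamma$ of $X$ satisfies \eqref{star}, in each of the following settings.
\begin{itemize}
\item[(a)] $X=\bA$, $W=\mathrm{Lie}(\bA)$, and $\operatorname{char}\F$ is zero or greater than $\dim\bA$.
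\item[(b)] $X$ is $\mathrm{PSL}(m,q)$ or $\mathrm{PSp}(m,q)$, of order greater than $c_0$; $\bA$ is the ambient adjoint group; and $W=\Mat(m,\F)$ under conjugation.
\end{itemize}
\end{proposition}

\begin{proof}
First let $\bA$ be classical, with natural module $V$ of sufficiently large dimension $m$. In (a), $\End(V)$ is spanned by the products of at most two elements of the Lie algebra, so it is a quotient of $(\F\oplus W)^{\otimes2}$. Taking $k\geq18$, we have in both settings that $\Gamma$ is $9$-dense relative to $\End(V)$. Let $\tilde\Gamma\leq\tilde X$ be the preimages of $\Gamma\leq X$ in $\bC$ (in (b), in $\SL(m,q)$ or $\Sp(m,q)$). Each $\bC$-composition factor of $\End(V)$ is a restricted module or a Frobenius twist of one. Hence it is irreducible for $\tilde X$, and so for $\tilde\Gamma$. We apply Theorem~\ref{GT} to $\tilde\Gamma$.

In case (i), $\Gamma$ has a normal subgroup $(\bA^F)'$. For $g\in\Gamma$, the element $g^{-1}F(g)$ centralizes this subgroup, so is trivial. Thus \eqref{star} holds.

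In case (ii), $\tilde\Gamma$ fixes a quadratic form $Q$ that polarizes to the symplectic form. The functions $g\mapsto Q(gv)-Q(v)$ have degree at most $1$ relative to $\End(V)\cong V\otimes V$. So $\Sp(m,q)$ fixes $Q$, which is false.

In cases (iii) and (iv), some non-trivial element of $\Gamma$ has at most $m^3$ conjugates: take a $3$-cycle, a transvection, or the image of a non-central element of $E$. Hence some non-scalar $x\in\tilde\Gamma$ has at most $m^4$ conjugates. Let $Y\subseteq\End(V)$ be the $\tilde X$-class of $x$. If a polynomial $f$ of degree at most $9$ vanishes on the $\tilde\Gamma$-class of $x$, then $9$-density applied to $g\mapsto f(gxg^{-1})$ shows that $f$ vanishes on $Y$. Therefore polynomials of degree at most $9$ induce a space of functions on $Y$ of dimension at most $m^4$.

We claim that there are $t\geq\sqrt m$ coordinates whose squarefree monomials are linearly independent on $Y$. This gives $\binom t9\leq m^4$, a contradiction for large $m$.

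In (a), a maximal torus acts on the irreducible variety $Y$ with finite kernel. So $\dim Y\geq (m-1)/2$, and we take algebraically independent coordinates. In (b), $|Y|\geq q^{m/2}$ by the minimal degrees in \cite[Table~5.2.A]{KL}. We use a familiar count of standard monomials (cf.\ \cite{NW}). Fix a monomial order, and call a monomial standard if on $Y$ it is not a linear combination of smaller ones. The standard monomials form a basis for the functions on $Y$, are closed under taking divisors, and have all exponents less than $q$. If $t$ is the largest number of variables in one of them, then $q^{m/2}\leq|Y|\leq(m^2q)^t$. Thus $t\geq m/(2+4\log_2m)\geq\sqrt m$, and the claim follows.

Finitely many root systems remain. For each of them, the action on $W$ is a closed embedding of the split adjoint group over $\Z$ in a special linear group. (For (a) see \cite[Lemma~2.5.1]{Va}; for (b), $\mathrm{PGL}_m$ is the automorphism group scheme of the matrix algebra.) Hence the matrix coefficients of the representations $\rho$ in Theorem~\ref{LP} have degree at most an absolute constant $k_1$. Taking $k\geq k_1$ settles (a).

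In (b), choose $c_0$ so large that $q>2k_1$. A root element $x_\alpha(t)$ acts on $(\F\oplus W)^{\otimes k_1}$ by a polynomial of degree at most $2k_1$ in $t$. By interpolation, the enveloping algebra of $X$ contains $x_\alpha(t)$ for all $t\in\F$. So $X$, and with it $\Gamma$, is $k_1$-dense in $\bA$, and Theorem~\ref{LP} applies.
\end{proof}

We take $c_0\geq720$, so that the groups $X$ in (b) are simple.

\begin{theorem}\label{finite}
After enlarging the absolute constant $k$, the following hold.
\begin{itemize}
\item[(a)] Let $\cS$ be a simply connected semisimple group over $\F_p$, where $p>\dim\cS$. If $\Gamma\leq\Omega=\cS(\F_p)$ is $k$-dense in the algebraic group $\cS$ relative to $\mathrm{Lie}(\cS)$, then $\Gamma=\Omega$.
\item[(b)] Let $\Omega$ be $\SL(m,q)$ or $\Sp(m,q)$, where $q$ is a power of $p$ and $|\Omega/Z(\Omega)|>c_0$. If $\Gamma\leq \Omega$ is $k$-dense in $\Omega$ relative to the $\F_p$-space $\Mat(m,\F_q)$, then $\Gamma=\Omega$.
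\end{itemize}
\end{theorem}

\begin{proof}
In both parts $\Omega$ is perfect and $\Omega/Z(\Omega)$ is a product of non-abelian simple groups. So it is enough to show that $\Gamma$ maps onto this product. Each factor $X$ is the image of $\Omega$ in an adjoint simple group $\bA$. Over the algebraic closure, the module $W$ of Proposition~\ref{core} is a summand of the given module. Thus the image $\Gamma_X$ of $\Gamma$ in $X$ satisfies \eqref{star} for some $F$.

Now $F$ is a power of the standard $p$-Frobenius composed with a map $\alpha$. Either $\alpha$ is an algebraic automorphism, and then twisting $W$ by $\alpha$ gives an isomorphic module; or $\bA$ has type $C_2$, $p=2$, and $\alpha$ is an automorphism composed with the exceptional isogeny. In each case the entries of $\alpha(g)$ on $W$ have absolutely bounded degree. The given module is defined over $\F_p$, so on $\Omega$ taking $p$th powers of functions does not raise degrees. Therefore, on $\Omega$, the condition $F(g)=g$ is a system of equations of absolutely bounded degree, which we may assume is at most $k$. These equations hold on $\Gamma$, and hence on $\Omega$. So $X\leq\bA^F$, and $X=X'\leq(\bA^F)'\leq\Gamma_X$. This proves (b).

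If (a) fails, then by Goursat's lemma $\Gamma$ induces an isomorphism between two distinct factors. Since $p\geq5$, this is a field automorphism followed by an isomorphism of algebraic groups \cite[Theorems~2.2.10 and~2.5.1]{GLS}. Hence $\Gamma$ has the same trace function on two distinct simple ideals of $\mathrm{Lie}(\cS)$ over the algebraic closure. This linear equation does not hold on $\cS$, a contradiction.
\end{proof}

The constants $k$ and $c_0$ are now fixed.

\section{Bounding the level}\label{3}

In this section $\bG\neq1$ is connected, perfect, and simply connected. So $n\geq 2$, the radical $\bU$ of $\bG$ is unipotent, and $\bG/\bU$ is simply connected and semisimple.

\subsection{Preliminaries}

Let $\fu\subseteq\fg\subseteq\Mat(n,\Q)$ be the Lie algebras of $\bU$ and $\bG$. Define lattices
\[
L=\fg\cap\Mat(n,\Z),\qquad L^u=L\cap\fu,\qquad M=L/L^u,\qquad T=(\Z\oplus M)^{\otimes k}.
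\]
The group $H$ acts on each of them after extension to $R$. For such a lattice $W$, let $\epsilon(W)$ be the least positive integer that multiplies $\langle H\rangle_\Q\cap\End(W_R)$ into $\langle H\rangle_R$. It is coprime to $\mu$. Let $\Delta$ be the absolute value of the discriminant of the Killing form of $M$, and put
\[
\delta=\epsilon(T),\quad \gamma=|L:[L,L]|,\quad P=3k+2n^2,\quad N_0=\delta\,\epsilon(L)\,\epsilon(M)\,\gamma\,\Delta\,P!.
\]

\begin{lemma}\label{eps}
Let $p\nmid\mu$, and let $\K$ be a finite extension of $\Q_p$ with ring of integers $\cO$.
\begin{itemize}
\item[(i)] If $x\in\langle H\rangle_\K$ preserves $W_\cO$, then $\epsilon(W)x\in\langle H\rangle_\cO$.
\item[(ii)] Let $f$ be a polynomial over $\K$ of degree at most $k$ in the entries of the action on $M$, such that $f(H)\subseteq\cO$. Then $\delta f$ agrees on $\bG$ with such a polynomial over $\cO$.
\end{itemize}
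\end{lemma}

\begin{proof}
The module $\langle H\rangle_\Q\cap\End(W_R)$ is a direct summand of $\End(W_R)$, and its formation commutes with extension to $\cO$. This gives (i). For (ii), regard $f$ as a linear form on $\End(T_\K)$. By (i), $\delta f$ is integral on the summand, so its restriction extends to an integral form on $\End(T_\cO)$. The two forms agree on $H$, and hence on $\bG$.
\end{proof}

Let $G_p(e)$ be the kernel of reduction modulo $p^e$ on $G_p$. For $e\geq2$, and for $e=1$ if $p$ is odd, $\exp$ and $\log$ are inverse bijections between $p^eL_p$ and $G_p(e)$. Moreover
\begin{equation}\label{explog}
\exp x\equiv1+x \pmod{p^{2e-1}}\qquad (x\in p^eL_p).
\end{equation}
For $e\geq2$ the same holds for any algebraic matrix group over $\K$.

Let $H_p$ be the closure of $H$ in $G_p$. Let $J_p$ be the group of elements of $\hat H$ that are trivial at all primes other than $p$; it is a closed normal subgroup of $H_p$. We will show that each $J_p$ is large.

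\subsection{Good primes}

Suppose that $p\nmid\mu\Delta$ and $p>P$. Since the Killing form of $M_p$ is perfect, the adjoint group of $\bG/\bU$ extends to an adjoint group scheme over $\Z_p$ with Lie algebra $M_p$, closed in $\GL(M_p)$ \cite[Corollary~1.3 and Lemma~2.5.1]{Va}. Its simply connected cover $\cS$ is finite \'etale over it and has generic fibre $\bG/\bU$. As $G_p$ preserves $M_p$, it maps into $\cS(\Z_p)$. Reduction gives a homomorphism $\theta\colon G_p\to\cS(\F_p)$.

\begin{lemma}\label{iff}
For $p$ as above, $\theta(H)=\cS(\F_p)$ if and only if $p\nmid\delta$.
\end{lemma}

\begin{proof}
Suppose that $p\nmid\delta$. Let $f$ be a polynomial over $\Z_p$ of degree at most $k$ whose reduction vanishes on $\theta(H)$. By Lemma~\ref{eps} applied to $f/p$, the function $f$ on $\cS$ is divisible by $p$. So $\theta(H)$ is $k$-dense in the special fibre, and Theorem~\ref{finite}(a) applies.

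Conversely, let $\theta(H)=\cS(\F_p)$. On $T_\Q$, the algebra $\langle H\rangle_\Q$ has dimension $d=\sum_\lambda(\dim V_\lambda)^2$, summed over the distinct highest weights of $T_{\mathbb C}$. Each $\lambda$ is a sum of at most $k$ roots. So $\langle\lambda+\varrho,\alpha^\vee\rangle\leq3k+n^2<p$ for all roots $\alpha$, where $\varrho$ is half the sum of the positive roots. Hence the $V_\lambda$ remain irreducible modulo $p$ \cite[II.5.6]{Jan}. By Steinberg's restriction theorem they are absolutely irreducible and pairwise non-isomorphic for $\cS(\F_p)$. Thus the enveloping algebra of $H$ on $\bar T$ has dimension at least $d$, which means that $p\nmid\delta$.
\end{proof}

\begin{proposition}\label{good}
If $p\nmid\mu N_0$ then $J_p=G_p$.
\end{proposition}

\begin{proof}
By Lemma~\ref{iff}, $\theta(H)=\cS(\F_p)$. Put $\Omega=\varphi_p(G_p)$ and $U=\exp\bar L^u$. The group $G_p(1)=\exp pL_p$ maps onto the congruence kernel $\exp pM_p$ of $\cS(\Z_p)$. Also $\bU(\Q_p)\cap G_p=\exp L^u_p$, as $p>n$. Hence $\theta$ induces $\Omega/U\cong\cS(\F_p)$.

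Since $p>2n$, the subgroups of $U$ are the exponentials of the subalgebras of $\bar L^u$ (Lazard's correspondence), and $\Ad\exp x=\exp\ad\, x$ for nilpotent $x\in\Mat(n,\F_p)$. Since $\ad\, L\subseteq\langle H\rangle_\Q$ and $p\nmid\epsilon(L)$, every $H$-invariant subspace $I$ of $\bar L$ is an ideal. Since $p\nmid\gamma$, the algebra $\bar L$ is perfect, and so
\begin{equation}\label{frat}
I+\bar L^u=\bar L\ \Longrightarrow\ I=\bar L.
\end{equation}

\emph{Step 1: $\bar H=\Omega$, and $\Omega$ has no quotient of order $p$.}
Let $I$ be a proper $H$-invariant subspace of $\bar L^u$. We claim that $\bar H\cap U$ acts non-trivially on $\bar L/I$. Otherwise $\bar L/I$ is a module for $\cS(\F_p)$. A finite linear group in characteristic $p$, of degree at most $p-2$ and with no non-trivial normal $p$-subgroup, is completely reducible \cite[Theorem~A]{Gur}. So $\bar L^u/I$ has an invariant complement, contrary to \eqref{frat}.

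Now $\bar H\cap U$ acts trivially modulo the ideal $\log(\bar H\cap U)$. By the claim, this ideal is $\bar L^u$, so $\bar H=\Omega$. A normal subgroup of index $p$ in $\Omega$ would meet $U$ in $\exp I$ for an invariant hyperplane $I$ of $\bar L^u$. The perfect algebra $\bar L$ acts trivially on the line $\bar L^u/I$. Then $U$ would act trivially on $\bar L/I$, contrary to the claim.

\emph{Step 2: $\bar J_p=\Omega$.}
Let $X$ be a simple factor of $\cS(\F_p)$ modulo its centre. It contains $\SL(2,p)$ or $\mathrm{PSL}(2,p)$. So it contains $u$ of order $p$ and a $p'$-element $t$ with $tut^{-1}=u^r$, where $r$ has order $(p-1)/2>n$ modulo $p$. Let $Q$ be a Sylow pro-$p$ subgroup of the preimage of $\langle u\rangle$ in $\hat H$, and let $x_0\in Q$ map to $u$. By the Frattini argument, some $y\in\hat H$ normalizes $Q$ and maps into $t\langle u\rangle$. Define
\[
x_j=y^jx_{j-1}y^{-j}x_{j-1}^{-1}\in Q\qquad(1\leq j\leq n).
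\]
The image of $x_n$ in $X$ is $u$ raised to the power $\prod_{j\leq n}(r^j-1)$, which is non-trivial.

For $\ell\neq p$, the image of $Q$ in $G_\ell$ is a finite $p$-group. It is diagonalizable over the algebraic closure of $\Q_\ell$, because $p>n$. The element $y$ permutes its at most $n$ eigencharacters, so each of them is fixed by some $y^j$ with $1\leq j\leq n$. The operators $y^j-1$ on this abelian group commute, so every eigencharacter is trivial on $x_n$. Hence $x_n\in J_p$.

Thus the normal subgroup $\theta(J_p)$ has non-trivial image in every $X$, and equals $\cS(\F_p)$. So $\Omega/\bar J_p$ is a $p$-group, and it is trivial by Step~1.

\emph{Step 3: $J_p\geq G_p(1)$.}
This is a version of Serre's lifting argument. Let $I$ be the image of $J_p\cap G_p(1)$ in $G_p(1)/G_p(2)=\bar L$; it is an ideal. Choose $g=1+x\in J_p$ such that $\bar g$ is unipotent with non-trivial image in every $X$. Since $p>2n$, we have $x^p\equiv0\pmod{p^2}$. The binomial theorem gives $g^p\equiv1+p\log\bar g\pmod{p^2}$, so $\log\bar g\in I$. Now $\ad\log\bar g=\log\Ad\,\bar g$ is non-zero on every simple ideal of $\bar M$. Hence $I$ maps onto $\bar M$, and $I=\bar L$ by \eqref{frat}. Taking $p$th powers, $J_p$ covers $G_p(e)/G_p(e+1)$ for all $e\geq1$. As $J_p$ is closed, it contains $G_p(1)$.
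\end{proof}

\subsection{The remaining primes}

Let $v$ be the $p$-adic valuation, with $v(p)=1$.

\begin{proposition}\label{bad}
If $p\mid N_0$ and $p\nmid\mu$, then $J_p\geq G_p\bigl((20n^3+4kn)\,v(N_0)\bigr)$.
\end{proposition}

\begin{proof}
Put $z=v(N_0)\geq1$, $H_0=H_p\cap G_p(2)$, and $E=H_p/H_0$. Then $E$ embeds in $\GL(n,\Z/p^2\Z)$, so $w=v(|E|)\leq3n^2/2$.

Choose a finite extension $\K$ of $\Q_p$ that splits $\bG/\bU$. For a simple ideal $\fa$ of $M_\K$, let $\bA$ be its adjoint group, let $\pi$ be the projection onto $\fa$, and put $M_\fa=\fa\cap M_\cO$. For $x,y\in M_\cO$, the Killing pairing of $\pi x$ and $y$ is the trace of $\ad\, x\,\ad\, y$ on $M_\fa$, which is integral. Therefore
\begin{equation}\label{proj}
\Delta\,\pi(M_\cO)\subseteq M_\fa.
\end{equation}

\emph{Step 1: for $a=3n^2+2+v(\delta)+kv(\Delta)$, the group $H_0$ acts non-trivially on $M_\fa/p^aM_\fa$.}
Suppose not. Choosing coset representatives gives a map $\sigma\colon E\to\bA(\K)\cap\GL(M_\fa)$ that is a homomorphism modulo $p^t$, with $t=a\geq2w+2$. We correct it by an averaging argument of the kind due to Maranda. Put
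\[
c(x,y)=\log\bigl(\sigma(x)\sigma(y)\sigma(xy)^{-1}\bigr),\qquad \beta(x)=|E|^{-1}\sum_{y\in E}c(x,y).
\]
These lie in $\ad\,\fa$ and are divisible by $p^t$ and $p^{t-w}$, respectively. By \eqref{explog}, $c$ satisfies the cocycle identity modulo $p^{2t-1}$. Averaging that identity gives
\[
c(x,y)\equiv\beta(x)+\sigma(x)\beta(y)\sigma(x)^{-1}-\beta(xy)\pmod{p^{2t-1-w}}.
\]
So $x\mapsto\exp(-\beta(x))\sigma(x)$ is a homomorphism modulo $p^{2(t-w)-1}$, and $2(t-w)-1>t$. Iterating, we obtain in the limit a homomorphism $\tau\colon E\to\bA(\K)\cap\GL(M_\fa)$ with $\tau\equiv\sigma\pmod{p^{a-w}}$.

Let $\mathcal P$ be the $\cO$-lattice of functions on $\bA$ given by polynomials over $\cO$ of degree at most $k$ in the entries on $M_\fa$. By Proposition~\ref{core}(a) in characteristic zero, some non-zero $f\in\mathcal P$ vanishes on $\tau(E)$. We may take $f$ primitive in $\mathcal P$. The function $p^{w-a}f$ is integral on $H$. By Lemma~\ref{eps}(ii), $\delta p^{w-a}f$ agrees on $\bG$ with a polynomial over $\cO$ of degree at most $k$ in the entries on $M_\cO$.

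Restrict this polynomial to the factor $\bA$, whose elements $g$ act on $M_\K$ as $g\pi+1-\pi$. By \eqref{proj} we get $\Delta^k\delta p^{w-a}f\in\mathcal P$. Thus $a-w\leq v(\delta)+kv(\Delta)$, which is false.

\emph{Step 2: the $\Z_p$-span $\Lambda$ of $\log H_0$ contains $p^eL_p$, where $e=n(3n^2+k+5)z$.}
The image $\Lambda'$ of $\Lambda_\cO$ in $M_\cO$ is $H$-invariant. By Step~1 it contains some $x$ with $\pi x\notin p^aM_\fa$. The algebra $\langle H\rangle_\K$ on $M_\K$ is the product of the $\End(\fa)$. So by \eqref{proj} and Lemma~\ref{eps}(i), $\Lambda'$ contains $\epsilon(M)\,y(\Delta\pi x)$ for every $y\in\End(M_\fa)$. Hence $\Lambda'\supseteq\epsilon(M)\Delta p^aM_\fa$. Summing over $\fa$ and using \eqref{proj} again, $\Lambda'\supseteq\epsilon(M)\Delta^2p^aM_\cO$. Consequently
\[
p^bL_p\subseteq\Lambda+L^u_p,\qquad\text{where } b=(3n^2+k+4)z.
\]

Let $I$ be the ideal of $L_p$ generated by $\Lambda$. Lemma~\ref{eps}(i) gives $\epsilon(L)I\subseteq\Lambda$. Any bracket of $n$ elements of $\fu$ is zero, so $p^{nb}$ kills all brackets of $n$ elements of $L_p/I$. The span of these brackets contains $\gamma^{n-1}(L_p/I)$. Hence $p^{nb}\gamma^{n-1}\epsilon(L)L_p\subseteq\Lambda$, as required.

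\emph{Step 3: $H_p\geq G_p(2e)$.}
Let $g\in G_p(s)$ with $s\geq2e$. Write $\log g=p^{s-e}\sum\alpha_i\log h_i$ with $\alpha_i\in\Z_p$ and $h_i\in H_0$. By \eqref{explog}, $\prod h_i^{\alpha_ip^{s-e}}\equiv g\pmod{p^{s+1}}$. Since $H_p$ is closed, successive approximation proves the assertion.

\emph{Step 4: passing to $J_p$.}
Let $Q$ be a Sylow pro-$p$ subgroup of $\hat H$. Its image in $H_p$ contains the normal pro-$p$ subgroup $G_p(2e)$. For $\ell\neq p$ its image in $G_\ell$ is a finite $p$-group, hence monomial over the algebraic closure. So $[x^{n!},y^{n!}]\in J_p$ for all $x,y\in Q$. As $v(n!)\leq n$, it follows that $J_p$ contains all commutators of elements of $G_p(2e+n)$.

Let $s\geq s_0=2(2e+n)+3v(\gamma)+7$ and $t=\lfloor(s-v(\gamma))/2\rfloor$. Then $t\geq2e+n$ and $3t-1\geq s+1$. Each element of $p^sL_p$ is a sum of brackets $[x,y]$ with $x,y\in p^tL_p$. By \eqref{explog},
\[
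[\exp x,\exp y]\equiv1+[x,y]\pmod{p^{3t-1}}.
\]
So $J_p$ covers $G_p(s)/G_p(s+1)$ for all $s\geq s_0$, and $J_p\geq G_p(s_0)$. Finally,
\[
s_0\leq(12n^3+4kn+22n+10)z\leq(20n^3+4kn)z.\qedhere
\]
\end{proof}

\section{The algorithms}\label{4}

\subsection{Computing the invariants}

Linear algebra over $\Q$, and Hermite and Smith normal forms over $\Z$, take polynomial time \cite{KB}. So does finding the largest divisor of one integer coprime to another, by repeated gcds. If a module has dimension $d$, then closing $\{1\}$ under multiplication by $S$ yields a basis of the enveloping algebra made up of words of length at most $d^2$.

\begin{lemma}\label{compute}
For $\bG$ as in Section~\ref{3}, the integers $\delta$ and $N_0$ can be computed from $S$ in polynomial time, and $N_0\leq(2B)^{n^{O(1)}}$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the enveloping algebra of $H$ acting on $\Mat(n,\Q)$ by conjugation. Compute the $H$-invariant space
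\[
\fh=\{x\in\Mat(n,\Q)\mid\ad\, x\in\mathcal A\}.
\]
It contains $\fg$. Since $\mathcal A$ preserves $\fg$, we have $\fg=[\fg,\fg]\subseteq[\fg,\fh]\subseteq\fg$. As $\bG$ is connected, this gives
\[
\fg=[\fg,\fh]=\sum_{s\in S}(\Ad\, s-1)\fh.
\]
As $\fg$ is perfect, $\fu$ is the radical of its Killing form. We can now compute $L$, $M$, $T$, $\gamma$, and $\Delta$. The rank of $T$ is polynomial in $n$ because $k$ is fixed.

To compute $\epsilon(W)$, find $t$ words that form a basis of $\langle H\rangle_\Q$, and a non-zero $t\times t$ minor of their coordinate matrix. Let $m$ be the largest divisor of its numerator coprime to $\mu$. The $t$ non-zero invariant factors of $\langle H\rangle_R$ in $\End(W_R)$ divide $m$, and the last of them is $\epsilon(W)$. Now close the span of $1$ under $S$ in $\End(W/mW)$. The span grows at most $(\operatorname{rank}W)^2\log_2m$ times. Its preimage in $\End(W)$ has $\epsilon(W)$ as its $t$th invariant factor.

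Each of $\fh$, $\fg$, $\fu$, and each of the minors, is determined by $n^{O(1)}$ words of length $n^{O(1)}$. Only a bounded number of linear algebra steps, in dimension $n^{O(1)}$, is applied to these words. The bound on $N_0$ follows from Cramer's rule and Hadamard's inequality.
\end{proof}

\subsection{A modulus for all congruence quotients}

The main procedure is as follows. (If $H=1$, return $1$.)

\medskip
\noindent{\tt CongruenceModulus}

\noindent Input: $S\subseteq\GL(n,\Q)$ such that $\bG$ is connected, perfect, and simply connected.

\noindent Output: a multiple $N$ of the level of $H$.

\begin{enumerate}
\item Compute $N_0$ as in Lemma~\ref{compute}.
\item Return the largest divisor $N$ of $N_0^{20n^3+4kn}$ coprime to $\mu$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{good} and~\ref{bad}, $J_p$ contains the $p$-component of $\hat G(N)$ for every $p\nmid\mu$. The closed group $\hat H$ contains all the $J_p$, so it contains $\hat G(N)$. The running time and the bound on $N$ come from Lemma~\ref{compute}.
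\end{proof}

\subsection{Recognition over finite fields}

Let $\Omega$ be $\SL(n,q)$ or $\Sp(n,q)$. The field $\F_q$ is given by an irreducible polynomial over $\F_p$.

\medskip
\noindent{\tt Generates}

\noindent Input: $S\subseteq\Omega$.

\noindent Output: whether $\langle S\rangle=\Omega$.

\begin{enumerate}
\item If $|\Omega/Z(\Omega)|\leq c_0$, answer by listing $\langle S\rangle$.
\item Otherwise, compute the $\F_p$-enveloping algebras of $\langle S\rangle$ and $\Omega$ on the $k$th tensor power over $\F_p$ of $\F_p\oplus\Mat(n,\F_q)$. Return {\tt true} if and only if their dimensions agree.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{recog}]
The procedure is correct by Theorem~\ref{finite}(b). The module has dimension polynomial in $n$ and $\log q$. As generators of $\Omega$ we take the root elements $x_\alpha(b)$, with $b$ in an $\F_p$-basis of $\F_q$.
\end{proof}

\subsection{Exceptional primes}

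Let $\bG_0$ be $\SL_n$, or $\Sp_n$ with its standard form.

\medskip
\noindent{\tt ExceptionalProduct}

\noindent Input: $S\subseteq\bG_0(\Q)$.

\noindent Output: `not dense', or an integer whose set of prime divisors is $\Pi(H)$.

\begin{enumerate}
\item If $H$ is not $k$-dense in $\bG_0$ relative to the Lie algebra, return `not dense'.
\item Let $D_1$ be the largest divisor of $\delta$ coprime to $P!$.
\item Let $D_2$ be the product of the primes $p\leq P$, $p\nmid\mu$, for which {\tt Generates} rejects $\varphi_p(S)$.
\item Return $D_1D_2$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{exact}]
Step~1 compares the enveloping algebra of $H$ with that of the dense group generated by the $x_\alpha(1)$. A dense group passes this test. A group that passes is infinite by Proposition~\ref{core}(a), and is absolutely irreducible on the Lie algebra. So it is dense (cf.\ \cite[Proposition~3.3]{SAT}).

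For $\bG=\bG_0$, no prime greater than $n+2$ divides $\Delta$. For $p>P$ we have $\cS=\bG_0$ and $\theta=\varphi_p$. By Lemma~\ref{iff}, the primes in $\Pi(H)$ greater than $P$ are exactly those dividing $D_1$. The others are found in Step~3. Every step takes polynomial time.

Factoring the output lists $\Pi(H)$. Conversely, for a positive integer $m$ the root elements $x_\alpha(m)$ generate a dense group $H$, and $\Pi(H)$ is the set of prime divisors of $m$.
\end{proof}

\begin{remark}
Let $\mathbb P$ be a number field with a given integral basis. Suppose that $H\leq\bG_0(\mathbb P)$ is dense in the restriction of scalars of $\bG_0$ to $\Q$. Theorem~\ref{main} applies in degree $n|\mathbb P:\Q|$. Every prime ideal coprime to $\mu$ at which $H$ fails to surject divides $N$. Once these divisors of $N$ are known, Theorem~\ref{recog} selects the exceptional ones. Here $n$ is arbitrary (cf.\ \cite{NF}).
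\end{remark}

\section{Limits to improvement}\label{5}

We show that two natural strengthenings of Theorem~\ref{main} would solve problems believed to be hard. Below, $t_{ij}(a)$ is an elementary matrix. A matrix of fixed degree over $\Z/m\Z$ that is diagonal of determinant $1$ is a bounded product of elementary matrices, so it can be lifted to an integer matrix of determinant $1$ in polynomial time.

\subsection{Groups that are not perfect}

\begin{proposition}
Suppose that a multiple of the level can be found in polynomial time when $\bG$ is the simply connected group $\SL_2\times\mathbb G_a\leq\GL_4$. Then integers can be factored in randomized polynomial time.
\end{proposition}

\begin{proof}
Given a unit $a$ modulo $m$, choose $h\in\SL(2,\Z)$ congruent to $\mathrm{diag}(a,a^{-1})$ modulo $m$. The group $H$ generated by $(h,1)$, $(t_{12}(m),0)$, and $(t_{21}(m),0)$ is dense in $\bG$. Every $(g,j)\in\hat H$ satisfies $g\equiv h^j\pmod m$. If $\hat G(N)\leq\hat H$ then $(1,N)\in\hat H$, so $a^N\equiv1\pmod m$. By Miller's method \cite{Mil}, a multiple of the order of a random unit splits any odd $m$ that is not a prime power, with probability at least $1/2$.
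\end{proof}

\subsection{The exact level}

Let $p$ and $q$ be odd primes, and let $g\in\F_q^\times$ have order $p$. The \emph{decision Diffie--Hellman problem} asks whether $z\equiv xy\pmod p$, given $p$, $q$, $g$, $g^x$, $g^y$, and $g^z$.

\begin{proposition}
The decision Diffie--Hellman problem reduces in polynomial time to computing the level of a dense subgroup of $\SL(3,\Z)$. This remains true if a multiple of the level is supplied in factored form.
\end{proposition}

\begin{proof}
Put $m=pq$. Consider the following eight transvections: $t_{12}(pm)$; the $t_{ij}(m)$ with $(i,j)\neq(1,2)$; and the matrix $\left(\begin{smallmatrix}1+m&m\\-m&1-m\end{smallmatrix}\right)$ placed in rows and columns $\{1,3\}$ or $\{2,3\}$. They generate a dense group; let $C$ be its closure in $\hat G$.

The closed subgroup generated by a transvection is the product of its components, so the same is true of $C$. At $\ell\nmid m$ the component is $G_\ell$. Working in successive congruence layers shows that the component at $q$ is $G_q(1)$, and that the component at $p$ is $\{h\in G_p(1)\mid h_{12}\equiv0\bmod p^2\}$. So $C$ has index $p$ in $\hat G(m)$ and contains $\hat G(pm)$.

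Let $u_1=\mathrm{diag}(g,g^y,g^{-1-y})$ and $u_2=\mathrm{diag}(g^x,g^z,g^{-x-z})$. By the Chinese remainder theorem, find $h_1,h_2\in\SL(3,\Z)$ with
\[
h_i\equiv u_i\pmod q,\qquad h_1\equiv1\pmod{p^2},\qquad h_2\equiv t_{12}(p)\pmod{p^2}.
\]
Let $H$ be generated by $h_1$, $h_2$, and the eight transvections. Its level divides $p^2q$.

The quotient $\hat H/C$ is the subgroup of $\SL(3,q)\times\Z/p\Z$ generated by $(u_1,0)$ and $(u_2,1)$, and $\hat G(m)/C$ is the second factor. So $\hat G(m)\leq\hat H$ if and only if $u_2\in\langle u_1\rangle$. That is, the level divides $pq$ if and only if $z\equiv xy\pmod p$.
\end{proof}

\end{document}
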